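\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Isolated transversals, congruent polytopes, and unbounded pinning numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of convex sets pins a line if the line meets all of the sets and no other nearby line does. Aronov, Cheong, Goaoc and Rote proved that a line in $\R^3$ which is pinned by polytopes, and lies in the plane of none of their facets, is pinned by at most eight of them. We show that there is no such bound in any dimension $d\geq 4$. For every $d$-polytope $Q$ there are arbitrarily large minimal pinnings by pairwise disjoint congruent copies of $Q$, each touching the line at a single point inside a ridge.

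More generally, we determine all pairs $(k,d)$ for which minimal pinnings of a $k$-flat in $\R^d$ by polytopes in simple contact have bounded size. We also construct arbitrarily large minimal pinnings of a line by overlapping unit balls with distinct points of tangency, for all $d\geq 4$.
\end{abstract}

\section{Introduction}

When an object is held in place by a large number of contacts, it is natural to ask whether a bounded number of them already hold it. In geometric transversal theory the object is a $k$-flat $L$ in $\R^d$, and it is required to be a \emph{transversal} of a finite family $\F$ of compact convex sets, that is, to meet every member of $\F$. We say that $\F$ \emph{pins} $L$ if $L$ is an isolated point in the space of $k$-dimensional transversals of $\F$. The pinning is \emph{minimal} if no proper subfamily pins $L$.

A line pinned by disjoint convex sets in the plane is pinned by three of them, and this fact underlies Hadwiger's transversal theorem~\cite{Had}. For disjoint balls in $\R^d$, a minimal pinning of a line has at most $2d-1$ members~\cite{BGP,CGHP}, and this is best possible~\cite{CGH}. Cheong, Goaoc, Holmsen and Petitjean~\cite[Section 6]{CGHP} conjectured that general convex sets in $\R^d$ also have bounded pinning number, and the question for disjoint convex sets was raised again in~\cite[Section 5]{CGH}.

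The closest earlier work concerns $\R^3$. Aronov, Cheong, Goaoc and Rote~\cite{ACGR} proved that a minimal pinning of a line by polytopes, no facet of which is coplanar with the line, has at most eight members, and at most six if the polytopes are disjoint. They also found arbitrarily large minimal pinnings by polytopes which overlap and have facets coplanar with the line. They left higher dimensions open, remarking that one of their key lemmas relies on a special feature of $\R^3$ and that their bound might have no analogue there. For possibly overlapping balls in $\R^3$, Goaoc, K\"onig and Petitjean~\cite{GKP} obtained the bound twelve, provided that no two balls are externally tangent on the line.

In this paper we shall settle the problem in all dimensions $d\geq 4$, by showing that no bound exists. This remains true when the polytopes are congruent, arbitrarily far apart, and touch the line in the simplest possible way.

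Let us indicate where the difference between $\R^3$ and $\R^4$ lies. Write the lines close to the last coordinate axis as $\{(u+tv,t):t\in\R\}$ with $u,v\in\R^{d-1}$. We will see in Section~\ref{sec:contact} that a polytope which touches the axis at a single point inside a ridge imposes an inequality
\[
\ip{a}{u+\lambda v}+\ip{a}{v}\ip{b}{u}-\ip{a}{u}\ip{b}{v}\geq 0 .
\]
Its quadratic part is a combination of the $2\times 2$ minors of the matrix with columns $u,v$. When $d=3$ there is only one minor, and the proof in~\cite{ACGR} is built on this. When $d=4$ there are three. We will find a plane of first-order motions on which they restrict to $\alpha^2$, $-\alpha\beta$ and $\beta^2$. A contact can then be made to obstruct, at second order, only a narrow range of directions in this plane, so many contacts are needed to obstruct them all.

Section~\ref{sec:plane} carries out this construction for flats of any dimension. In Section~\ref{sec:main} we deduce the following.
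\begin{itemize}
\item For $d\geq 4$ and $1\leq k\leq d-2$, a $k$-flat has arbitrarily large minimal pinnings by disjoint congruent copies of any given $d$-polytope (Theorem~\ref{thm:main}). Such families have no Helly number for $k$-dimensional transversals, however far apart their members are (Corollary~\ref{cor:helly}).
\item For $1\leq k\leq d-1$, minimal pinnings by polytopes in simple contact have bounded size exactly when $k=d-1$ or $(k,d)=(1,3)$ (Theorem~\ref{thm:class}).
\item For $d\geq 4$, a line has arbitrarily large minimal pinnings by unit balls which touch it at distinct points (Theorem~\ref{thm:balls}). Hence the theorem of~\cite{GKP} does not extend beyond $\R^3$ either.
\end{itemize}

\section{Contacts and inequalities}\label{sec:contact}

In this section we translate the condition that a flat meets a convex body into an inequality for the coordinates of the flat.

Fix $1\leq k\leq d-1$ and put $c=d-k$. We write points of $\R^d$ as $(y,t)\in\R^c\times\R^k$, and we put $\hat t=(1,t)\in\R^{k+1}$. For a real $c\times(k+1)$ matrix $M$, let
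\[
L_M=\{(M\hat t,t):t\in\R^k\}.
\]
The map $M\mapsto L_M$ is a chart for the space of $k$-flats around $L_0=\{0\}\times\R^k$, which is the flat to be pinned. The rows of $M$ are numbered $1,\dots,c$ and its columns $0,\dots,k$.

A \emph{contact function} for a convex body $K$ is a function $\psi$, defined near $M=0$, with the following two properties.
\begin{itemize}
\item We have $\psi(M)=\ell(M)+q(M)+o(\|M\|^2)$ for a linear form $\ell$ and a quadratic form $q$.
\item For all sufficiently small $M$, the flat $L_M$ meets $K$ if and only if $\psi(M)\geq 0$, and it meets the interior of $K$ if $\psi(M)>0$.
\end{itemize}
Thus bodies with contact functions $\psi_i$ pin $L_0$ if and only if $0$ is an isolated solution of the system $\psi_i\geq 0$.

\subsection{Polytopes}

We say that a $d$-polytope $P$ is in \emph{simple contact} with $L_0$ if $P\cap L_0$ is a single point $z=(0,\lambda)$, and $z$ lies in the relative interior of a face $F$ of dimension $c-1$.

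When $k=1$ the face $F$ is a ridge, and no facet hyperplane of $P$ contains $L_0$. Indeed, such a facet would contain $z$, and hence $F$, and would then meet $L_0$ in a segment. So simple contacts satisfy the hypothesis of~\cite{ACGR}.

Let $T$ be the cone generated by $P-z$. It is polyhedral, its lineality space $F_0$ is the linear space parallel to $F$, and $T\cap L_0=\{0\}$. Hence $L_0+F_0$ is a hyperplane which meets $T$ exactly in $F_0$. The set $T\setminus F_0$ is convex, so it lies on one side of this hyperplane. We can therefore find $a\in\R^c\setminus\{0\}$ and a linear map $B:\R^c\to\R^k$ such that
\[
F_0=\{(y,By):\ip{a}{y}=0\},\qquad \ip{a}{y}>0\quad\text{for all }(y,t)\in T\setminus F_0 .
\]
We only need contacts for which we can take $By=\ip{b}{y}\mu$ with $b\in\R^c$ and $\mu\in\R^k$. We then say that the contact has \emph{data} $(a,\lambda,b,\mu)$. When $k=1$, every simple contact has data with $\mu=1$.

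The case $(k,d)=(1,3)$ of the next formula appears in~\cite{ACGR}, and its linear part for $k=1$ appears in~\cite{CGH}.

\begin{lemma}\label{lem:contact}
Let $P$ be in simple contact with $L_0$, with data $(a,\lambda,b,\mu)$. Put $\xi=M\hat\lambda$ and $\nu=M(0,\mu)$. Then
\begin{equation}\label{eq:psi}
\psi(M)=\ip{a}{\xi}+\ip{a}{\nu}\ip{b}{\xi}-\ip{a}{\xi}\ip{b}{\nu}
\end{equation}
is a contact function for $P$. Moreover, for all sufficiently small $M$, if $L_M$ meets the cone $z+T$ then $\psi(M)\geq 0$.
\end{lemma}

\begin{proof}
For small $M$, the space $F_0$ and the direction space of $L_M$ span a hyperplane which does not contain $(a,Ba)$. Let $g_M$ be the linear form which vanishes on this hyperplane and satisfies $g_M(a,Ba)=\|a\|^2$. It depends continuously on $M$, and
\[
g_0(y,t)=\ip{a}{y},\qquad g_M(y,By)=\ip{a}{y}\qquad(y\in\R^c,\ t\in\R^k).
\]
The cone $T$ is generated by $F_0$ and finitely many vectors on which $g_0$ is positive. Hence $g_M$ is positive on $T\setminus F_0$ for all small $M$.

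The function $x\mapsto g_M(x-z)$ has a constant value $\gamma(M)$ on $L_M$. The point $z+(y,By)$ lies on $L_M$ if and only if $y=\xi+\ip{b}{y}\nu$. For small $M$ this equation has a solution, and it satisfies $\ip{b}{y}=\ip{b}{\xi}/(1-\ip{b}{\nu})$. Therefore
\[
\gamma(M)=\ip{a}{y}=\frac{\psi(M)}{1-\ip{b}{\nu}},
\]
which has the same sign as $\psi(M)$. If $L_M$ meets $z+T$, and in particular if it meets $P$, then $\gamma(M)\geq 0$.

For the converse, fix $w$ in the interior of $T$. For small $M$, the flat $L_M$ meets $z+F_0+\R w$ in a single point $z+f+\tau w$ with $f\in F_0$. This point tends to $z$ as $M\to 0$, and $\tau=\gamma(M)/g_M(w)$. It lies in $z+T$ if $\psi(M)\geq 0$, and in the interior of $z+T$ if $\psi(M)>0$. Since $P$ and $z+T$ coincide near $z$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:realise}
Let $Q$ be a $d$-polytope and let $(a,\lambda,b,\mu)$ be given with $a\neq 0$. Then some congruent copy of $Q$ is in simple contact with $L_0$ with these data.
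\end{lemma}

\begin{proof}
Choose a $(c-1)$-dimensional face $F$ of $Q$, a point $x$ in its relative interior, and a supporting hyperplane $H$ with $H\cap Q=F$. There is an isometry which takes
\begin{itemize}
\item $x$ to $z=(0,\lambda)$,
\item the affine hull of $F$ to $z+\{(y,\ip{b}{y}\mu):\ip{a}{y}=0\}$, and
\item the halfspace bounded by $H$ and containing $Q$ to $\{(y,t):\ip{a}{y}\geq 0\}$.
\end{itemize}
The image of $H$ contains $L_0$, so the image of $Q$ can meet $L_0$ only in the image of $F$. The latter meets $L_0$ only at $z$.
\end{proof}

\subsection{Balls}

Let $k=1$, and let $u,v$ be the columns of $M$. For a unit vector $a\in\R^{d-1}$, the ball with radius $r$ and centre $(ra,\lambda)$ touches $L_0$ at $(0,\lambda)$. Put $\xi=u+\lambda v$. The squared distance from the centre to $L_M$ is
\[
\|\xi-ra\|^2-\frac{\ip{\xi-ra}{v}^2}{1+\|v\|^2}.
\]
Subtracting this from $r^2$ and dividing by $2r$, we obtain the contact function
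\begin{equation}\label{eq:ball}
\psi(M)=\ip{a}{\xi}+\frac{r^2\ip{a}{v}^2-\|\xi\|^2}{2r}+O(\|M\|^3).
\end{equation}

\section{A plane of first-order motions}\label{sec:plane}

Throughout this section we assume that $d\geq 4$ and $1\leq k\leq d-2$. Then either $c\geq 3$, or $c=2$ and $k\geq 2$. These two cases will be transposes of one another.

\subsection{The plane and its contacts}\label{subsec:plane}

Let
\[
A(\alpha,\beta)=\begin{pmatrix}0&\alpha\\-\alpha&-\beta\\ \beta&0\end{pmatrix}.
\]
The $2\times 2$ minors of this matrix are $\alpha^2$, $-\alpha\beta$ and $\beta^2$, so it has rank two unless it is zero. For all $s\in\R$ we have
\begin{equation}\label{eq:A}
A(\alpha,\beta)\begin{pmatrix}1\\ s\end{pmatrix}
=\begin{pmatrix}s\alpha\\-\alpha-s\beta\\ \beta\end{pmatrix},
\qquad
(1,s,s^2)\,A(\alpha,\beta)=(\alpha-s\beta)\,(-s,1).
\end{equation}

We now define a $c\times(k+1)$ matrix $M(\alpha,\beta)$, together with vectors $a(p)\in\R^c$ and $\lambda(p)\in\R^k$ which depend on a parameter $p$.
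\begin{itemize}
\item If $c\geq 3$, then $M(\alpha,\beta)$ has $A(\alpha,\beta)$ in its top left corner and zeros elsewhere. For $p=(s,w,w')\in\R\times\R^{c-3}\times\R^{k-1}$ we put
\[
a(p)=(1,s,s^2,w),\qquad \lambda(p)=(s,w').
\]
\item If $c=2$, then $M(\alpha,\beta)$ has $A(\alpha,\beta)^{T}$ in its top left corner and zeros elsewhere. For $p=(s,w')\in\R\times\R^{k-2}$ we put
\[
a(p)=(1,s),\qquad \lambda(p)=(s,s^2,w').
\]
\end{itemize}
Let $E=\{M(\alpha,\beta):\alpha,\beta\in\R\}$, and define the linear form
\[
\ell_p(M)=\ip{a(p)}{M\hat\lambda(p)} .
\]
We write $E^\perp$ for the space of linear forms which vanish on $E$, and put $m=\dim E^\perp=c(k+1)-2$.

\begin{lemma}\label{lem:span}
Every $\ell_p$ lies in $E^\perp$. Every nonempty open set $\Omega$ of parameters contains points $p_0,\dots,p_m$, with distinct first coordinates, such that the forms $\ell_{p_i}$ span $E^\perp$ and
\[
\sum_{i=0}^m\omega_i\eps_i\ell_{p_i}=0
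\]
for some $\omega_i>0$ and $\eps_i\in\{-1,1\}$.
\end{lemma}

\begin{proof}
Fix $M=(m_{ij})$ and regard $\ell_p(M)$ as a polynomial in $p$. Suppose that $c\geq 3$. Each entry of $M$ outside the top left $3\times 2$ block is the coefficient of a monomial of its own, and this monomial involves $w$ or $w'$. The remaining terms are
\[
m_{10}+(m_{11}+m_{20})s+(m_{21}+m_{30})s^2+m_{31}s^3 .
\]
Hence the polynomial is zero if and only if $M\in E$. The same conclusion holds for $c=2$, by transposition.

It follows that $\ell_p\in E^\perp$ for all $p$. It also follows that, for each hyperplane of $E^\perp$, the parameters $p$ for which $\ell_p$ lies in that hyperplane are the zeros of a nonzero polynomial. Finitely many such zero sets cannot cover $\Omega$. We can therefore choose $p_0,\dots,p_m$ one at a time, with distinct first coordinates, so that any $m$ of the forms $\ell_{p_i}$ are linearly independent. All coefficients in the linear dependence between these $m+1$ forms are then nonzero. We take $\omega_i$ and $\eps_i$ to be their absolute values and their signs.
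\end{proof}

We also need two \emph{guards}, which confine the motion to a sector of $E$. These are two linear forms $\ip{a}{M\hat\lambda}$, given by the following pairs $(a,\lambda)$, where vectors are padded with zeros.
\[
\begin{array}{c|c|c}
 & \text{first guard} & \text{second guard}\\ \hline
c\geq 3 & a=(0,-1,-2),\ \lambda=(2) & a=(0,1,4),\ \lambda=(3)\\
c=2 & a=(1,0),\ \lambda=(-1,0) & a=(1,0),\ \lambda=(1,1)
\end{array}
\]
At $M(\alpha,\beta)$ the first guard takes the value $\alpha$ and the second takes the value $\beta-\alpha$. Hence the nonzero points of $E$ at which both guards are nonnegative are the positive multiples of the matrices
\[
M_\sigma=M(\sigma,1)\qquad(0\leq\sigma\leq 1).
\]

\subsection{Obstructing the plane at second order}

Fix a positive integer $n$ and put $\delta=1/n$. Let $\Omega_n$ be the set of parameters $p$ with $-\delta<s<1$ and, if $c>3$, with $\|w\|<1$.

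In the next proof, the coefficients $\omega_i$ of Lemma~\ref{lem:span} are used to cancel the linear terms of the contact functions. This is the role played by stresses in the test for second-order rigidity of Connelly and Whiteley~\cite{CW}.

\begin{proposition}\label{prop:cover}
Suppose that for each $p\in\Omega_n$ and $\eps\in\{-1,1\}$ we are given a convex body $K(p,\eps)$ which touches $L_0$ at $(0,\lambda(p))$. Suppose that it has a contact function whose linear part is a positive multiple of $\eps\ell_p$, and whose quadratic part $q$ satisfies, for all $\sigma\in[0,1]$,
\begin{align}
q(M_\sigma)&<0 &&\text{if } s<\sigma<s+2\delta,\label{eq:neg}\\
q(M_\sigma)&>0 &&\text{if } |\sigma-s|\geq 10\delta.\label{eq:pos}
\end{align}
Suppose also that for each guard $(a,\lambda)$ we are given a convex body which touches $L_0$ at $(0,\lambda)$, with a contact function whose linear part is a positive multiple of that guard. Then there is a finite family $\F$ of these bodies such that:
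\begin{itemize}
\item[(a)] the points of contact are distinct and affinely span $L_0$;
\item[(b)] $\F$ pins $L_0$;
\item[(c)] for every subfamily with fewer than $n/20$ members, there are arbitrarily small $M\neq 0$ at which all of its contact functions are positive.
\end{itemize}
\end{proposition}

\begin{proof}
For $j=0,\dots,n-1$, apply Lemma~\ref{lem:span} to the set of $p\in\Omega_n$ with $(j-1)\delta<s<j\delta$. Let $\F_j$ consist of the $m+1$ bodies $K(p_i,\eps_i)$ obtained in this way. Let $\F$ be the union of the families $\F_j$ together with the two bodies for the guards. We write $\psi_K=\ell_K+q_K+o(\|M\|^2)$ for the contact function of $K\in\F$. For each $j$, the forms $\ell_K$ with $K\in\F_j$ span $E^\perp$, and there are $\omega_K>0$ such that
\begin{equation}\label{eq:stress}
\sum_{K\in\F_j}\omega_K\ell_K=0 .
\end{equation}

(a) The vectors $\lambda$ of the members of $\F$ have distinct first coordinates. Suppose that those of $\F_0$ do not affinely span $\R^k$. Then some nonzero $h\in\R^{k+1}$ is orthogonal to all of the corresponding vectors $\hat\lambda$. For any nonzero $y\in\R^c$, the rank one matrix $yh^T$ is annihilated by every $\ell_K$ with $K\in\F_0$, and so it lies in $E$. This is impossible, since the nonzero matrices in $E$ have rank two.

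(b) Suppose that $X_1,X_2,\dots$ are nonzero matrices which tend to $0$ and satisfy $\psi_K(X_i)\geq 0$ for all $K\in\F$. After passing to a subsequence, $X_i/\|X_i\|$ converges to some $X\neq 0$. Dividing the inequalities by $\|X_i\|$ and taking limits gives $\ell_K(X)\geq 0$ for all $K\in\F$.

By (\ref{eq:stress}), equality holds for all $K\in\F_0$, so $X\in E$. The guards now show that $X$ is a positive multiple of $M_\sigma$ for some $\sigma\in[0,1]$. Choose $j\in\{0,\dots,n-1\}$ with $j\delta\leq\sigma\leq(j+1)\delta$. The parameter of each $K\in\F_j$ satisfies $s<\sigma<s+2\delta$, so $q_K(X)<0$ by (\ref{eq:neg}). Using (\ref{eq:stress}) again, we obtain
\[
0\leq\lim_{i\to\infty}\frac{1}{\|X_i\|^2}\sum_{K\in\F_j}\omega_K\psi_K(X_i)=\sum_{K\in\F_j}\omega_Kq_K(X)<0,
\]
a contradiction.

(c) Consider a subfamily with fewer than $n/20$ members. To each member of the form $K(p,\eps)$ assign the interval $(s-10\delta,s+10\delta)$. These intervals have total length less than one, so some $\sigma\in(0,1)$ lies in none of them. Each such member $K$ has $\ell_K(M_\sigma)=0$, and $q_K(M_\sigma)>0$ by (\ref{eq:pos}). The two guards take the positive values $\sigma$ and $1-\sigma$ at $M_\sigma$. Hence all contact functions of the subfamily are positive at $\tau M_\sigma$ for all sufficiently small $\tau>0$.
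\end{proof}

\section{Large minimal pinnings}\label{sec:main}

\subsection{Congruent polytopes}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $d\geq 4$ and $1\leq k\leq d-2$. Let $Q$ be a $d$-polytope and let $N,R>0$. Then there is a finite family of congruent copies of $Q$, at pairwise distance at least $R$, such that:
\begin{itemize}
\item[(a)] each member is in simple contact with the $k$-flat $L_0$;
\item[(b)] $L_0$ is the only $k$-flat which meets every member;
\item[(c)] for each subfamily with at most $N$ members, there are $k$-flats arbitrarily close to $L_0$ which meet the interiors of all of its members.
\end{itemize}
In particular, some subfamily is a minimal pinning of $L_0$ with more than $N$ members.
\end{theorem}

\begin{proof}
Choose an integer $n>20N$ and put $\delta=1/n$. For $p\in\Omega_n$ define the following vectors, again padded with zeros:
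\begin{align*}
b(p)&=(0,-1,-2s-2\delta), & \mu(p)&=(1) &&\text{if } c\geq 3,\\
b(p)&=(0,1), & \mu(p)&=(-1,-2s-2\delta) &&\text{if } c=2.
\end{align*}
By Lemma~\ref{lem:realise}, there is a congruent copy $K(p,\eps)$ of $Q$ in simple contact with $L_0$ with data $(\eps a(p),\lambda(p),\eps b(p),\mu(p))$. For each guard $(a,\lambda)$ we take a copy of $Q$ with data $(a,\lambda,0,0)$.

The contact function (\ref{eq:psi}) of $K(p,\eps)$ has linear part $\eps\ell_p$. Since $\ell_p$ vanishes on $E$, its quadratic part on $E$ is $q=\ip{a(p)}{\nu}\ip{b(p)}{\xi}$. We evaluate the two factors at $M(\alpha,\beta)$ using (\ref{eq:A}). If $c\geq 3$, then
\[
\ip{a(p)}{\nu}=\alpha-s\beta,\qquad
\ip{b(p)}{\xi}=(\alpha+s\beta)-(2s+2\delta)\beta=\alpha-(s+2\delta)\beta .
\]
If $c=2$, the same two values occur in the opposite order. In both cases
\begin{equation}\label{eq:q}
q(M_\sigma)=(\sigma-s)(\sigma-s-2\delta).
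\end{equation}
Thus (\ref{eq:neg}) and (\ref{eq:pos}) hold. Let $\F$ be the family given by Proposition~\ref{prop:cover}.

For $\eta>0$, let $\F^\eta$ be obtained by applying to each member of $\F$ the homothety with ratio $\eta$ centred at its point of contact. This changes neither the cones $z+T$ nor the contact functions. Hence $\F^\eta$ satisfies (a), and it satisfies (c) by Proposition~\ref{prop:cover}(c). Since the points of contact are distinct, the members of $\F^\eta$ are at pairwise distance at least $\eta R$ when $\eta$ is small.

We claim that $\F^\eta$ also satisfies (b) when $\eta$ is small. If not, there are $\eta_i\to 0$ and transversals $L_i\neq L_0$ of $\F^{\eta_i}$. These flats all meet a fixed bounded set, so we may assume that they converge. Their limit contains every point of contact, and so it is $L_0$ by Proposition~\ref{prop:cover}(a). Thus, for large $i$, we have $L_i=L_{X_i}$ with $X_i\neq 0$ and $X_i\to 0$. Each $L_i$ meets all of the cones $z+T$, which do not depend on $\eta$. By Lemma~\ref{lem:contact}, all contact functions of $\F$ are nonnegative at $X_i$ for large $i$. This contradicts Proposition~\ref{prop:cover}(b).

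It remains to fix a small $\eta$ and to enlarge the whole configuration by the factor $1/\eta$.
\end{proof}

As an illustration, take $k=1$ and $d=4$. The parameter $p$ is the single number $s$, and $\ell_s(M)$ is a polynomial in $s$ of degree at most three. Every such polynomial $f$ satisfies
\[
\sum_{i=0}^4\frac{(-1)^i f(s_i)}{\prod_{j\neq i}|s_i-s_j|}=0\qquad(s_0<\dots<s_4).
\]
Each family $\F_j$ may therefore be taken to consist of five copies of $Q$ which touch the line at nearby heights $s_0<\dots<s_4$, with inward normals $(-1)^i(1,s_i,s_i^2,0)$. To first order, any one of these groups confines the line to the plane $E$. By (\ref{eq:q}), each group obstructs only a short interval of directions $\sigma$ at second order. The whole family has $5n+2$ members.

Shrinking the members of a pinning is a standard way to obtain lower bounds on Helly numbers, see for example~\cite{CGH}. Here it gives the following.

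\begin{corollary}\label{cor:helly}
Let $d,k,Q,N,R$ be as in Theorem~\ref{thm:main}. Then there is a finite family of congruent copies of $Q$, at pairwise distance at least $R$, which has no $k$-dimensional transversal, although every subfamily with at most $N$ members has one.
\end{corollary}

\begin{proof}
Take the family in Theorem~\ref{thm:main}, and shrink each member by the same factor $\rho<1$ about one of its interior points. The shrunken copies lie in the interiors of the original ones, so they miss $L_0$. By (b), they have no transversal.

For each of the finitely many subfamilies with at most $N$ members, fix a flat as in (c). When $\rho$ is close enough to one, each of these flats still meets the corresponding shrunken copies. Finally, enlarge the configuration by the factor $1/\rho$.
\end{proof}

Holmsen and Matou\v{s}ek~\cite{HM} showed that there is no Helly-type theorem for line transversals to disjoint translates of a polytope in $\R^3$, using a polytope which depends on $N$. In Corollary~\ref{cor:helly} the polytope is arbitrary and fixed, but its copies are rotated.

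\subsection{The bounded cases}

We use two known results. The first is Steinitz's theorem in the following form (see~\cite[Section 2]{ACGR}): if finitely many closed halfspaces of $\R^h$ intersect in a single point, then at most $2h$ of them already do. The second is~\cite[Theorem 1]{ACGR}: a minimal pinning of a line by polytopes in $\R^3$, no facet of which is coplanar with the line, has at most eight members.

\begin{theorem}\label{thm:class}
Let $1\leq k\leq d-1$. Then the following are equivalent:
\begin{itemize}
\item[(a)] minimal pinnings of a $k$-flat in $\R^d$ by polytopes in simple contact have bounded size;
\item[(b)] for some $d$-polytope $Q$, minimal pinnings of a $k$-flat by disjoint congruent copies of $Q$ in simple contact have bounded size;
\item[(c)] $k=d-1$ or $(k,d)=(1,3)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (a) implies (b). If (c) fails then $d\geq 4$ and $k\leq d-2$, so (b) fails by Theorem~\ref{thm:main}.

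Suppose that (c) holds. If $(k,d)=(1,3)$, then (a) follows from~\cite[Theorem 1]{ACGR}. If $k=d-1$, then $c=1$ and $F_0=\{0\}$, so every simple contact has data with $b=0$. The contact functions (\ref{eq:psi}) are then linear forms in the $d$ entries of $M$. A family pins $L_0$ if and only if the corresponding halfspaces intersect in $\{0\}$, and Steinitz's theorem gives the bound $2d$.
\end{proof}

For lines, the congruent copies in Theorem~\ref{thm:main} cannot be replaced by translates.

\begin{proposition}
A minimal pinning of a line by translates of a $d$-polytope $Q$ in simple contact has at most twice as many members as $Q$ has ridges.
\end{proposition}

\begin{proof}
Translates which touch $L_0$ at the same ridge of $Q$ have the same cone $T$, so we may give them the same $a$ and $b$, with $\mu=1$. If $u,v$ are the columns of $M$, then (\ref{eq:psi}) becomes
\[
\psi=\ip{a}{u}+\lambda\ip{a}{v}+\ip{a}{v}\ip{b}{u}-\ip{a}{u}\ip{b}{v}.
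\]
This is an affine function of $\lambda$. Hence, for each ridge, the inequalities with the smallest and the largest value of $\lambda$ imply all the others.
\end{proof}

\subsection{Unit balls}

Disjoint balls have pinning number at most $2d-1$~\cite{BGP,CGHP}, so the balls in our last theorem necessarily overlap once $N$ is large. Since their points of tangency are distinct, no two of them are externally tangent on the line, which is the hypothesis of~\cite{GKP}.

\begin{theorem}\label{thm:balls}
For every $d\geq 4$ and every $N$, there is a minimal pinning of a line in $\R^d$ by more than $N$ unit balls which touch it at distinct points.
\end{theorem}

\begin{proof}
Here $k=1$ and $c=d-1\geq 3$. Choose an integer $n>\max\{20N,1\}$, and put $\delta=1/n$ and $r=n/2$. For $p\in\Omega_n$, let $K(p,\eps)$ be the ball with radius $r$ and centre $(\eps r\,a(p)/\|a(p)\|,s)$. For each guard $(a,\lambda)$, take the ball with radius $r$ and centre $(ra/\|a\|,\lambda)$. By (\ref{eq:ball}), the linear parts of the contact functions are as required in Proposition~\ref{prop:cover}.

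At $M_\sigma$ we have $\ip{a(p)}{v}=\sigma-s$ and $\xi=(s\sigma,-\sigma-s,1,0,\dots,0)$, by (\ref{eq:A}). Hence the quadratic part for $K(p,\eps)$ satisfies
\[
2r\,q(M_\sigma)=\frac{r^2(\sigma-s)^2}{\|a(p)\|^2}-\|\xi\|^2 .
\]
For $p\in\Omega_n$ and $\sigma\in[0,1]$ we have $1\leq\|a(p)\|^2\leq 4$ and $1\leq\|\xi\|^2\leq 6$. If $|\sigma-s|<2\delta$, then the first term on the right is less than $1$, so (\ref{eq:neg}) holds. If $|\sigma-s|\geq 10\delta$, then it is at least $25/4$, so (\ref{eq:pos}) holds.

Proposition~\ref{prop:cover} now gives a family of balls of radius $r$, with distinct points of tangency, which pins $L_0$ and in which no subfamily with at most $N$ members does so. We take a minimal pinning subfamily and scale it by $1/r$.
\end{proof}

\section{Further remarks and open problems}

Given a pinning with contact functions $\ell_i+q_i+o(\|M\|^2)$, let $C$ be the cone of first-order motions, defined by the inequalities $\ell_i\geq 0$. If $C=\{0\}$, then Steinitz's theorem gives at most $2(k+1)(d-k)$ members whose linear parts already define $C$, and these members pin the flat. In the families of Proposition~\ref{prop:cover}, the cone $C$ is two-dimensional. It would be interesting to know whether pinnings by polytopes in simple contact contain pinnings of bounded size when $C$ is one-dimensional. Terms of order higher than two may matter in that case.

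Our construction needs a $3\times 2$ or $2\times 3$ block in the matrix $M$, and so it says nothing about lines in $\R^3$. In particular, it has no bearing on the conjecture in~\cite{ACGR} that disjoint polytopes in $\R^3$ have bounded pinning number even when facets are allowed to be coplanar with the line.

Finally, the ridges in Theorem~\ref{thm:main} are carefully tilted with respect to the line, while ridges orthogonal to the line give linear inequalities and hence a bounded pinning number. Other restrictions on the directions of the faces of contact remain to be explored.

\end{document}
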